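# Calculating watersheds in time L^{7/4+o(1)} by walking along percolation hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds the exact watershed of a Digital Elevation Model (DEM) by walking along percolation hulls at a few adaptively chosen water levels. For an uncorrelated landscape of linear size $L$ on the triangular lattice, we prove that it runs in time $L^{7/4+o(1)}$. The invasion percolation (IP) method of Fehr et al., for which a cost of about $L^{1.8}$ was measured, is shown to visit at least $L^{91/48-o(1)}$ sites on average there. Every exact method must read $L^{3/2-o(1)}$ sites. On the square lattice we prove a running time $L^{2-c}$ with $c>0$, and the exponent $7/4$ follows if percolation exponents are universal.

## 1. Introduction

A watershed separates the land draining to one outlet from the land draining to another. Such lines matter in hydrology and in the drawing of borders, and the same construction is used to segment images [1, 2]. A watershed occupies very little of a map, so one would like to find it without reading the whole map.

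Flooding [2] and the related spanning forest methods [3] read every site. Fehr et al. [1] avoided this by growing IP clusters only from sites on a search line and next to the watershed. On uncorrelated landscapes they measured about $L^{1.8}$ visited sites, and a fractal dimension of $1.211$ for the watershed. The latter was refined to $1.2168\pm0.0005$ in [4]. The review [5] presents the IP method as the efficient alternative to flooding, with exponent $1.8\pm0.1$. We know of no later method with a smaller exponent, and of no proof that any method is sublinear in the number of sites.

Invasion fills whole clusters, whereas connectivity in the plane is decided by their hulls. Hull walks go back at least to Ziff, Cummings and Stell [6], and they decide one critical crossing in $L^{7/4+o(1)}$ steps [7]. Bisection for bottleneck problems [8] and routing around the faces of a plane graph [9] are also classical. The difficulty is that every bond of the watershed is decided at its own water level, so a separate search is needed for each.

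The purpose of this paper is to show that all these searches together cost essentially as much as one critical hull. The key is a bound on the number of watershed bonds that appear below a given level. The closest earlier result is that of Garban, Pete and Schramm [10], who bounded the dimension of minimal spanning tree paths by that of the percolation backbone. We use their idea of extracting two disjoint arms. It needs an additional argument here, because a watershed can return to the same site. All our results are analytical.

## 2. The two methods

Consider a DEM with $L$ columns, periodic horizontally, and rows $0,\dots,L+1$. The graph $G$ is the square lattice, or the triangular lattice obtained by adding one family of diagonals. Rows $0$ and $L+1$ are the *sinks*. Their sites have fixed distinct heights, equally spaced in $(-1,0)$. All other sites have distinct heights $h(x)\in(0,1)$. Reading a height and each arithmetic operation cost one unit.

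The *owner* of a bond is its higher endpoint, and the *height* of the bond is that of its owner. We order bonds by height, and bonds with the same owner by the height of the other endpoint. The dual graph $H$ has one vertex per face of $G$, including the two faces that cap the cylinder. We identify each bond with its dual edge.

**Flooding.** Go through the bonds in increasing order and keep each one unless it would connect the two sinks. A site joined to a sink by kept bonds carries the *label* of that sink. In the end there are two connected basins. The rejected bonds are exactly those between the basins, and they form the *watershed* $W$. Equivalently, a newly flooded site takes the label of its lowest labelled neighbour and passes it to the adjacent lakes, as described in [1].

The IP method finds the label of a site by growing a cluster from it until a sink or a previously visited site is reached. It scans one column upwards until the label changes, and then follows the watershed. In [1] the growth is phrased in terms of sites. We let it add the lowest *bond* leaving the cluster, so that it is Prim's algorithm and gives exactly the labels of flooding.

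**The hull method.** Our method consists of three procedures.

*Test.* Given a threshold, call the edges of $H$ above it *present* and the others *absent*. We ask whether present edges connect two vertices $a$ and $b$. Take a self-avoiding path $\sigma=(v_0=a,\dots,v_m=b)$ made of one horizontal and one vertical stretch, of length comparable to the distance from $a$ to $b$. The index of a vertex on $\sigma$ can be computed from its coordinates. Let $\mathcal K$ be the present component of $a$. Start with $i=0$ and repeat:

1. If $i=m$, answer "connected". If $v_iv_{i+1}$ is present, increase $i$ by one.
2. If it is absent, it points into a face $F$ of $\mathcal K$. Walk once around $F$ by the right-hand rule. Record the largest $j$ for which $v_j$ is visited, and the highest absent edge that leaves $\mathcal K$ into $F$. If $j>i$, set $i=j$. Otherwise answer "blocked" and return the recorded edge.

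*Search.* The *bottleneck* of $a\ne b$ is the edge $f$ such that $a$ and $b$ are connected by edges $\ge f$ but not by edges $>f$. Suppose it is known to lie above an edge $e$. Let $\ell$ be the height of $e$, and let $f'$ be the highest edge at $a$. Repeat:

1. Test with the edges $\ge f'$ present. If connected, return $f'$. Otherwise replace $f'$ by the returned edge.
2. Let $t$ be the mean of $\ell$ and the height of $f'$. Test with the edges of height $>t$ present. If connected, set $\ell=t$. Otherwise replace $f'$ by the lower of $f'$ and the returned edge.

*Split$(a,b,e)$.* If $a=b$, stop. Otherwise search for the bottleneck $f$ and output it. With one more test, name its ends $f_1,f_2$ so that edges $>f$ connect $a$ to $f_1$. Call Split$(a,f_1,f)$ and Split$(f_2,b,f)$. We call $e$ the *parent* of the call.

To start, run the search in $G$ instead of $H$, with the order reversed and $\ell=1$, between the two sink sites of one column. This gives the first bond $e_0$ whose flooding would connect the sinks. Output $e_0$ and call Split$(a,b,e_0)$, where $a,b$ are the two faces adjacent to $e_0$. No knowledge of the percolation threshold or of any exponent is used.

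## 3. Equivalence of methods

Let $\Delta$ be the smallest difference between two heights.

**Proposition 1.** *On every landscape the hull method outputs $W$. Each search makes $O(1+\log(1/\Delta))$ tests, and the working memory is $O(|W|)$ words.*

*Proof.* In a test, $v_i$ always lies in $\mathcal K$, so the answer "connected" is correct. Suppose the answer is "blocked". Then $\sigma$ enters $F$ at $v_i$ and never meets $\mathcal K$ again, since its first return would be at a vertex $v_j$ on the boundary of $F$ with $j>i$. Hence $b$ lies inside $F$. Every path from $a$ to $b$ then uses an absent edge leaving $\mathcal K$ into $F$, so the bottleneck is no higher than the returned edge. Note also that a second walk around the same face ends the test.

Consequently, throughout a search, the bottleneck $f$ satisfies $f\le f'$ and has height at least $\ell$. If step 1 answers "connected", then $f=f'$. Otherwise it lowers $f'$ strictly. Step 2 at least halves the difference between $\ell$ and the height of $f'$. Once this difference is below $\Delta$, the edges $f$ and $f'$ have the same owner, and at most six rounds remain.

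Let $T$ be the minimum spanning tree of $G$. The bonds outside $T$ form the maximum spanning tree $T^*$ of $H$. Flooding merges the same components as Kruskal's algorithm, except that it omits $e_0$. The basins are therefore the components of $T-e_0$. By planar duality, $W$ is the simple cycle of $H$ formed by $e_0$ and the path in $T^*$ between its ends. This cycle winds around the cylinder, and $e_0$ is its lowest edge.

The lowest edge on a path of $T^*$ is the bottleneck of its ends, since otherwise an exchange would improve $T^*$. By induction, Split$(a,b,e)$ outputs the path in $T^*$ from $a$ to $b$. A search needs $O(1)$ words, and the recursion has depth $O(|W|)$. ∎

## 4. Results

From now on the heights are independent and uniform in $(0,1)$.

**Theorem 1.** *On the triangular lattice, for every $\varepsilon>0$, the hull method takes time $O(L^{7/4+\varepsilon})$ and memory $O(L^{1.644})$. On the square lattice it takes time $O(L^{2-c})$ for some $c>0$. These bounds hold in expectation, and with probability $1-O(L^{-K})$ for every $K$.*

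**Theorem 2.** *On either lattice the IP method visits on average at least $cL^2\pi_1(L)$ sites, where $\pi_1$ is the critical one-arm probability. On the triangular lattice this is $L^{91/48+o(1)}$, and every exact algorithm, randomized or not, reads on average at least $L^{3/2-o(1)}$ heights.*

### 4.1 Percolation estimates

At level $t$ a site is *wet* if $h(x)\le t$ and *dry* otherwise. Wet paths follow bonds, while dry paths may step between any two sites of a face. An *arm* is a path crossing an annulus. Distances are in the maximum norm, and $\lesssim$ and $\asymp$ hide constant factors. Let $p_c$ be the percolation threshold and $\xi(t)$ the correlation length.

Fix $d_H,d_B\in[1,2)$ such that, for annuli with radii $a\le b\le\xi(t)$,

$$P_t(\text{a wet and a dry arm})\lesssim (a/b)^{2-d_H},\qquad P_t(\text{two disjoint dry arms})\lesssim (a/b)^{2-d_B}.\tag{1}$$

Such numbers exist on both lattices by the Russo–Seymour–Welsh (RSW) estimates. On the triangular lattice the two critical exponents are $1/4$ [11] and $0.35666\ldots$ [12], and arm probabilities are comparable to their critical values below $\xi(t)$ [13]. There we may take any $d_H>7/4$, and $d_B=1.6434$.

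Let $\pi_4(r)$ be the critical probability of four alternating arms from a site to distance $r$, and put $g(r)=r^2\pi_4(r)$. We use the following standard facts. They are found in [13–15], and [14] and section 8.1 of [13] treat lattices other than the triangular one.

* **(A)** For $a\le b\le\xi(t)$, four alternating arms have probability $\asymp(a/b)^2g(b)/g(a)$. A wet and a dry arm in a half-plane have probability $\lesssim a/b$.
* **(B)** For some $\kappa>0$ and all $a\le b$, we have $(b/a)^\kappa\lesssim g(b)/g(a)\lesssim(b/a)^{d_B}$. The upper bound follows from (1) and (A), since four alternating arms include two disjoint dry ones.
* **(C)** We have $|t-p_c|\,g(\xi(t))\asymp1$. For $t>p_c$, a dry arm between radii $n$ and $2n$ has probability $\lesssim e^{-cn/\xi(t)}$. For $t<p_c$ the same holds for a wet arm.

The decay in (C) beats any power. Hence the upper bounds above for events with arms of *both* kinds hold for all $t$ and all $b$.

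Write $X\prec Y$ if, for all $\eta,K>0$, we have $P(X>L^\eta Y)\le L^{-K}$ for large $L$, uniformly in all parameters. Logarithms are absorbed by this notation, and polynomially many such bounds hold simultaneously. We have $P(\Delta<u)\lesssim L^4u$. So, outside a negligible event, every wet configuration occurs at a level in a fixed grid of polynomial size. Bounds on wet configurations therefore hold for all $t$ simultaneously. Also $\log(1/\Delta)\prec1$.

*Scales* are powers of two up to $L$, and an *$s$-box* is a cell of a fixed grid of mesh $s$. Constant factors in radii change our counts only by constant factors, and we suppress them where they play no role. Arms are only followed up to distance $L/10$, so annuli do not wrap around the cylinder.

Fix a small $\delta>0$. For scales $r\ge L^\delta$ put

$$\tau(r)=p_c+\frac1{g(r/\log^2L)},\qquad \tau_-=p_c-\frac1{g(L/\log^2L)} .$$

By (B), $\tau(r)-\tau_-\prec1/g(r)$. By (B) and (C), the following holds outside an event of probability $O(L^3e^{-c\log^2L})$, which we discard:

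* all dry clusters at level $\tau(r)$ have diameter below $r/10$;
* all wet clusters of rows $1,\dots,L$ at level $\tau_-$ have diameter below $L/10$.

In particular, all owners of bonds of $W$ are dry at level $\tau_-$.

### 4.2 Counting boxes with arms

The next lemma is a form of the usual moment method for critical clusters [16].

**Lemma 1.** *Let $Z$ be a set of points at mutual distances at least $a$, inside a ball of radius $b$. Put $q=1$ if they lie on a line and $q=2$ otherwise. For $a\le\rho\le\rho'\le b$, let $A_z(\rho,\rho')$ be an event determined by the annulus with these radii around $z$, and implied by $A_z(a,b)$. Suppose that*

$$P(A_z(\rho,\rho'))\le(\log L)^C(\rho/\rho')^q\,\Gamma(\rho')/\Gamma(\rho),\qquad 1\lesssim\Gamma(\rho')/\Gamma(\rho)\lesssim(\rho'/\rho)^2 .$$

*Then the number $X$ of points $z$ for which $A_z(a,b)$ occurs satisfies $X\prec\Gamma(b)/\Gamma(a)$.*

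*Proof.* Fix $k$ and distinct points $z_1,\dots,z_k$. Let $d_j$ be the smaller of $b$ and the distance from $z_j$ to $\{z_1,\dots,z_{j-1}\}$. Around $z_j$ take the radii in $[a,d_j/4]$, and delete those within a factor $4$ of some $|z_i-z_j|$. At most $k$ annuli remain.

Annuli around different points are disjoint. Indeed, for $i<j$, those around $z_j$ lie within $|z_i-z_j|/4$ of $z_j$, and the corresponding radii around $z_i$ have been deleted. Each deletion costs a bounded factor. By independence, all $k$ events occur with probability at most

$$(\log L)^{C_k}\prod_{j=1}^k (a/d_j)^q\,\Gamma(d_j)/\Gamma(a).$$

Given the earlier points, there are $O(k(\rho/a)^q)$ choices of $z_j$ with $d_j\in[\rho,2\rho)$. Summing over $z_k,\dots,z_1$ bounds the $k$th factorial moment of $X$ by $(\log L)^{C_k'}(\Gamma(b)/\Gamma(a))^k$. Markov's inequality with large $k$ finishes the proof. ∎

Apply the lemma to the centres of the $a$-boxes in a $b$-box. The number of these $a$-boxes with given arms from distance $O(a)$ to distance $b$, avoiding the sinks, is

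$$\begin{aligned}
&\prec (b/a)^{d_H} &&\text{for a wet and a dry arm},\\
&\prec g(b)/g(a) &&\text{for four alternating arms},\\
&\prec 1 &&\text{for a wet and a dry arm, counting only boxes along a sink},\\
&\prec (b/a)^{d_B} &&\text{for two disjoint dry arms at level }\tau_- .
\end{aligned}\tag{2}$$

The first three bounds hold for all levels. For the last one we use $\xi(\tau_-)\asymp L/\log^2L$, so that extending (1) to all $b\le L$ costs only a power of $\log L$.

### 4.3 The rate at which the watershed appears

Call an owner of a bond of $W$ a *bridging site*. Let $N(t)$ be the number of bridging sites of height at most $t$. Let $M_s$ be the number of $s$-boxes containing a bridging site of any height.

A *contact site* at level $t$ is a dry site with neighbours of both labels. When a bond is rejected, its ends have disjoint kept paths to the two sinks. Its owner was therefore a contact site just before it was flooded.

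The *clearance* of a contact site is its distance to the nearest bridging site already flooded, capped at $L/10$. In a ball around it of smaller radius, no bond has been rejected. Hence *each wet cluster of that ball has a single label, or none.*

For a scale $D$, call a contact site *$D$-forked* if it has neighbours in three distinct wet clusters of the ball of radius $\frac14\min(\text{clearance},D)$, all reaching the boundary of that ball. When this radius is below a fixed constant, the site counts as forked.

**Lemma 2.** *Put $n_s(t)=\min(N(t)+1,M_s)$. Simultaneously for all $t$,*

$$\#\{\text{contact sites}\}\prec\sum_s n_s(t)\,g(s),\qquad \#\{D\text{-forked sites}\}\prec\sum_s n_s(t)\max\Big(1,\frac{g(s)}{g(D)}\Big),$$

*where the sums run over scales.*

*Proof.* Contact sites with clearance in $[s,2s)$ lie in $O(n_s(t))$ boxes of side $s$. Fix one such box and a scale $a\le s$. We claim that these sites occupy $\prec g(s)/g(a)$ of its $a$-boxes.

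Let $x$ be such a site, at distance $\rho$ from the nearer sink. Its two differently labelled neighbours lie in distinct wet clusters of the ball of radius $s/2$, and both clusters reach the boundary of the ball. Dry arms separate them, so there are four alternating arms out to distance of order $\min(\rho,s)$. For $\rho\gtrsim s$ the claim follows from (2).

For smaller $\rho$, the cluster labelled by the farther sink is not joined to the nearer sink within the ball. A wet and a dry arm therefore cross the half-annulus from radius $O(\rho)$ to a radius of order $s$. Let $\rho'$ be the scale of $\max(\rho,a)$. By (2), $x$ lies in one of $\prec1$ boxes of side $\rho'$ along the sink. Each of these contains $\prec g(\rho')/g(a)$ relevant $a$-boxes. Summing over $\rho'$ proves the claim, and $a=1$ gives the first bound.

For the second bound take $a=\min(s,D)$. It suffices to show that an $a$-box holds $\prec1$ of the forked sites under consideration. We may assume that $a$ is large. Cover the box by $O(1)$ squares $Q$ of side $a/100$, and let $Q'$ be concentric with $Q$ and of side $a/10$. Let $m$ be the number of wet clusters of $Q'$ that join the neighbourhood of $Q$ to the boundary of $Q'$.

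Each forked site in $Q$ is adjacent to three of these clusters. At most two dry sites are adjacent to the same three, since a planar graph has no $K_{3,3}$ minor. So there are at most $2\binom m3$ such sites.

The clusters give at least $m-1$ disjoint wet arms avoiding the sinks, separated by at least $m-1$ disjoint dry arms. By RSW and monotonicity, at every level one of the two kinds of arm has probability at most $1-c$. The van den Berg–Kesten inequality then gives $m$ an exponential tail. Hence $m\prec1$. ∎

**Lemma 3.** *Let $S(t)$ be a set of contact sites determined by the flooding up to level $t$. Let $Y$ count the sites of height at most $\tau(r)$ that belong to $S$ just before they are flooded. Then*

$$Y\prec1+\frac1{g(r)}\max_{t\le\tau(r)}|S(t)| .$$

*Proof.* Given the flooding up to level $t$, the heights of the dry sites are independent and uniform in $(t,1)$. Each is thus flooded at rate $1/(1-t)$. If $Y(t)$ is the count up to level $t$, then

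$$\exp\Big(Y(t)-(e-1)\int_0^t\frac{|S(u)|}{1-u}\,du\Big)$$

is a martingale of mean one. Markov's inequality gives $Y\prec1+\int_0^{\tau(r)}|S(u)|\,du$. There are no contact sites up to level $\tau_-$, and $\tau(r)-\tau_-\prec1/g(r)$. ∎

### 4.4 Returns of the watershed to a site

The owners of consecutive bonds of $W$ lie on a common face. They form a closed walk around the cylinder that is dry at level $\tau_-$, but this walk need not be self-avoiding.

By the diameter of an arc of $W$ we mean that of its set of owners. A *loop* is an arc of diameter below $L/10$ whose first and last bonds are distinct and have the same owner. That owner is the *neck* of the loop. Let $J_D$ be the number of necks of loops with diameter at least $D$.

**Lemma 4.** *Let $D\ge L^\delta$. The neck $y$ of a loop of diameter at least $D$ has $h(y)\le\tau(D)$, and it is $D$-forked just before it is flooded.*

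*Proof.* Let $yz_1$ and $yz_2$ be the first and last bonds of the loop. Close the loop through $y$ along halves of these two bonds. The resulting simple curve bounds a disc, and both sinks lie outside it. A kept path from the interior to a sink must pass through $y$, so no interior site is labelled before $y$ is flooded.

Every bond of the loop has an endpoint that is $y$ or is interior, and both endpoints are labelled when the bond is rejected. So all owners along the loop have height at least $h(y)$. If $h(y)>\tau(D)$, they would lie in a dry cluster of diameter at least $D$ at level $\tau(D)$. This was excluded.

Just before $y$ is flooded, $z_1$ and $z_2$ carry one label, and some neighbour $z_3$ carries the other label, which $y$ then receives. Consider the ball in the definition of a forked site. The wet clusters of all three neighbours reach its boundary, because labelled sites are joined to a sink. The cluster of $z_3$ differs from the other two because of its label.

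Suppose that a wet path in the ball joined $z_1$ to $z_2$. It would have a single label, and together with $y$ it would form a cycle containing exactly two bonds of $W$. One of the two arcs of $W$ between these bonds would lie inside that cycle, and would have diameter at most $D/2$. But the loop has diameter at least $D$. So does the other arc, since $W$ winds around the cylinder. Hence the three clusters are distinct. ∎

**Lemma 5.** *For scales $s\ge L^\delta$,*

$$M_s\prec(L/s)^{d_B}+\sum_{D\ge s}J_D\,(D/s)^{d_B}.$$

*Proof.* Take $f\in W$ with owner $x$. Let $D\ge s$ be the least scale such that $f$ belongs to a loop with diameter in $[D,2D)$. If there is none, put $D=L/10$.

Follow $W$ from $f$ in both directions until the owners first reach distance $D/4$ from $x$. The two walks share no owner at distance $2s$ or more from $x$. Otherwise $f$ would belong to a loop with diameter in $[s,D)$. Thus, if $D>8s$, two disjoint arms, dry at level $\tau_-$, cross the annulus with radii $2s$ and $D/4$ around $x$.

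In the first case $x$ is within $2D$ of a neck counted by $J_D$, so it lies in one of $O(J_D)$ boxes of side $D$. In the second case $O(1)$ boxes of side $D$ cover the system. Apply the last line of (2) in each of these boxes. For $D\le8s$ the bound is trivial. ∎

### 4.5 The number of bridging sites below a given level

The preceding lemmas bound $N$, $J_D$ and $M_s$ in terms of one another. We now solve these inequalities.

**Proposition 2.** *For all scales $r\ge L^\delta$, we have $M_r\prec(L/r)^{d_B}$ and $N(\tau(r))\prec(L/r)^{d_B}$.*

*Proof.* Define the random variable

$$\mu=\max_{s\ge L^\delta}M_s\,(s/L)^{d_B},$$

and note that $\mu\gtrsim1$. Write $N=N(\tau(r))$. Lemmas 2 and 3 give

$$N\prec1+\sum_s\min(N+1,M_s)\,\frac{g(s)}{g(r)} .$$

Fix $0<\theta<\delta$ and split the sum into three parts, using (B).

* Terms with $s\le rL^{-\theta}$ are $\lesssim L^{-\kappa\theta}(N+1)$.
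* Terms with $rL^{-\theta}<s\le r$ are $\lesssim L^{2\theta}M_r\le L^{2\theta}\mu(L/r)^{d_B}$.
* Terms with $s>r$ are $\lesssim\mu(L/s)^{d_B}(s/r)^{d_B}=\mu(L/r)^{d_B}$.

The first part can be absorbed into the left side. Since $\theta$ is arbitrarily small,

$$N(\tau(r))\prec\mu\,(L/r)^{d_B}.\tag{3}$$

Next apply Lemma 3 to the $D$-forked sites. By Lemmas 2 and 4, followed by (3) and (B),

$$J_D\prec1+\frac1{g(D)}\Big[N(\tau(D))+1+\sum_{s>D}M_s\frac{g(s)}{g(D)}\Big]\prec1+\frac{\mu\,(L/D)^{d_B}}{g(D)} .$$

Inserting this into Lemma 5 gives

$$M_s\prec(L/s)^{d_B}\big(1+\mu/g(s)\big)\qquad(s\ge L^\delta).$$

Since $g(s)\gtrsim L^{\kappa\delta}$, we obtain $\mu\prec1+L^{-\kappa\delta}\mu$. Hence $\mu\prec1$, and (3) completes the proof. ∎

Taking $r\asymp L^\delta$ gives $|W|\lesssim r^2M_r\prec L^{d_B+2\delta}$. As $\delta$ is arbitrary,

$$|W|\prec L^{d_B}.\tag{4}$$

### 4.6 Running time

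**Lemma 6.** *Simultaneously for all tests, the cost is $\prec L^{d_H}$. In a call whose parent has height above $\tau(r)$, the cost is $\prec r^{d_H}$.*

*Proof.* In the second case, all owners of present edges, and of the edges of $T^*$ between the ends of the call, are dry at level $\tau(r)$. Hence $\mathcal K$ and $\sigma$ lie in a ball of radius $O(r)$. In the first case put $r=L$. Each face of $\mathcal K$ is walked at most twice, so each vertex is visited $O(1)$ times. It remains to count the visited vertices.

Let $t$ be the height of the threshold, and let $y$ be the site of height exactly $t$, if there is one. Consider a vertex $v$ on a walked face. Present edges join $v$ to $\sigma$, and their owners form a path of sites with heights $\ge t$. The absent bonds passed during the walk form a closed walk in $G$. Its sites have heights $\le t$, and it passes next to both $v$ and $\sigma$. For the initial tests in $G$, the same holds with the roles of the two paths exchanged.

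Let $\rho$ be the distance from $v$ to the union of $\sigma$, the sinks and $y$. Then $v$ has a wet and a dry arm out to a distance of order $\rho$. Within the ball, the vertices with a given scale of $\rho$ lie in $O(r/\rho)$ boxes of side $\rho$. By (2), and since $d_H\ge1$, the number of visited vertices is

$$\prec\sum_{\rho\lesssim r}(r/\rho)\,\rho^{d_H}\prec r^{d_H}.\qquad∎$$

*Proof of Theorem 1.* Each bond of $W$ is the parent of at most two calls, and each call makes $\prec1$ tests by Proposition 1. Assign to each bond the least scale $r\ge L^\delta$ for which its height exceeds $\tau(r)$.

* The smallest scale receives at most $|W|\prec L^{d_B}$ bonds, each costing $\prec L^{2\delta}$.
* Any other scale $r$ receives at most $6N(\tau(r/2))\prec(L/r)^{d_B}$ bonds, each costing $\prec r^{d_H}$.
* By Proposition 2 at the largest scale, $\prec1$ bonds are left unassigned. Each of these, and the initial search, costs $\prec L^{d_H}$.

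Summing over scales and letting $\delta$ be arbitrarily small, we obtain

$$\text{time}\prec L^{\max(d_H,d_B)}.\tag{5}$$

The memory bound follows from (4). On every landscape the time is $O(L^4(1+\log(1/\Delta)))$ and the memory is $O(L^2)$. Moreover, $\log(1/\Delta)$ has second moment $O(\log^2L)$. By the Cauchy–Schwarz inequality, the exceptional events contribute negligibly to the expectations. The values of $d_H$ and $d_B$ given after (1) now yield the theorem. ∎

### 4.7 Lower bounds

*Proof of Theorem 2.* Let $\mathcal C$ be a wet cluster at level $p_c$ that touches no sink, and consider the first invasion to visit it. This invasion either starts in $\mathcal C$ or enters through a bond of height above $p_c$. In the latter case all other bonds leaving the invaded set were higher still. In both cases the bonds inside $\mathcal C$ now take precedence, and none of them leads to a sink or to an earlier invasion. So all of $\mathcal C$ is visited.

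Let $Q$ be the square of side $L/4$ centred on the scanned column at row $L/6$. By RSW, the Harris inequality and independence, the following hold together at level $p_c$ with probability bounded below:

* a dry circuit winds around the top third of the cylinder;
* a wet circuit winds around the middle third, and is joined to the bottom sink by a wet path staying at distance at least $L/4$ from the scanned column;
* $Q$ contains a dry circuit in an outer annulus and a wet circuit in an inner annulus, both surrounding its centre.

On this event the middle circuit, and everything below it, belongs to the bottom basin. The scan therefore reaches the wet circuit in $Q$, whose cluster touches no sink. By the Harris inequality, each of the $cL^2$ sites near the centre of $Q$ belongs to this cluster with conditional probability at least $c\pi_1(L)$. This proves the first claim. On the triangular lattice $\pi_1(L)=L^{-5/48+o(1)}$ [17].

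Now consider any exact algorithm, and fix its random seed. It must read a non-sink endpoint of each bond of $W$. Otherwise we could make the unread non-sink endpoints of that bond the lowest non-sink sites. The bond would then be kept, while the output would not change.

So if the algorithm reads $R$ heights, then $|W|\le6R$, and at most $7R$ reads reveal the heights of all bonds of $W$. This decides whether a wet path joins the sinks at level $1/2$, because that happens exactly when $e_0$ has height at most $1/2$.

We finish with the known argument for a single crossing [18]. Generate each height from its wet or dry state and an independent uniform variable, and fix the latter variables. We obtain a decision tree for a monotone function of unbiased bits. By the inequality of O'Donnell and Servedio [19], its expected number of queries is at least the square of the expected number of pivotal sites. By arm separation [13], that number is $\gtrsim L^2\pi_4(L)=L^{3/4+o(1)}$ [11]. Hence $E[R]\ge L^{3/2-o(1)}$. ∎

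## 5. Conclusions

The exact watershed of an uncorrelated landscape on the triangular lattice can be found in time $L^{7/4+o(1)}$. This is the cost of tracing one critical hull, and it improves on the expected cost of the IP method by a factor of at least $L^{7/48-o(1)}$. Theorem 2 also suggests that the measured exponent $1.8$ is an effective value, since invasion in bond order costs at least the mass of a critical cluster.

On the square lattice, sublinear time is proved unconditionally. The value $7/4$ follows there from (5) if the estimates (1) hold with the same exponents as on the triangular lattice. This is expected from universality but is not proved here.

Our bounds are asymptotic, and we have not determined the system size at which the hull method becomes faster in practice. They also do not cover the long-range correlations of natural terrain, although the method remains exact there by Proposition 1. The optimal exponent for uncorrelated triangular landscapes lies between $3/2$ and $7/4$, and we leave its value open.
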